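\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\lgtq}{L^{\mathrm{gt}}_1(q)}

\begin{document}

\title{Abhyankar's Arithmetic Conjecture beyond the Affine Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular affine variety of positive dimension over an arbitrary field of characteristic $p$, for example a smooth affine curve over a finite field. Let $G$ be a finite group and $p(G)$ the subgroup generated by its Sylow $p$-subgroups. We prove that if $p(G)$ is solvable and its Sylow $\ell$-subgroups are abelian for all $\ell\neq p$, then $G$ is a quotient of $\pi_1(X)$ if and only if $G/p(G)$ is. The proof also allows alternating composition factors. The equivalence fails for general solvable groups, already on the punctured affine line over a finite field. A related example answers a question of Bary-Soroker, Entin and Fehm in the negative.
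\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. For a finite group $G$ write $p(G)$ for the subgroup generated by all $p$-subgroups, and call $G$ \emph{quasi-$p$} if $p(G)=G$. Abhyankar \cite{Abh57} predicted that when $k$ is algebraically closed and $X$ is a smooth affine curve over $k$,
\begin{equation}\label{eq:principle}
G\text{ is a quotient of }\pi_1(X)\quad\Longleftrightarrow\quad G/p(G)\text{ is a quotient of }\pi_1(X).
\end{equation}
For the affine line this was proved by Serre \cite{Ser90} for solvable groups and by Raynaud \cite{Ray94} for all groups. Harbater \cite{Har94} proved it for all affine curves. Pop \cite{Pop95} and Harbater \cite{Har03} obtained a more precise statement: if $N$ is a quasi-$p$ normal subgroup of $G$, then every surjection $\pi_1(X)\to G/N$ lifts to a surjection onto $G$.

These proofs do not control the field of definition of the covers, and much less is known over other fields. The prime-to-$p$ quotients of $\pi_1(\A^1_{\F_q})$ are cyclic, so for $X=\A^1_{\F_q}$ the statement (\ref{eq:principle}) is the following conjecture \cite[\S16]{Abh01}; see also \cite[\S5]{HOPS}.

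\begin{conj}[Abhyankar's Affine Arithmetic Conjecture]\label{conj:aac}
If $G/p(G)$ is cyclic, then $G$ is the Galois group of an extension of $\F_q(T)$ ramified only over $\infty$.
\end{conj}

Many cases are known from explicit equations, beginning with those of Abhyankar and his collaborators. Entin and Pirani \cite{EP}, building on Bary-Soroker, Entin and Fehm \cite{BEF}, settled the groups $S_n$ and $A_n$ for $n\ge p>2$. On a general affine curve over $\F_q$ there is a further difficulty: the quotient $G/p(G)$ can be any group of order prime to $p$, and the wild part of the cover has to be compatible with its action. To our knowledge, the lifting theorem of Pop and Harbater has been available for general $X$ and $k$ only when $N$ is a $p$-group \cite{Har00}.

We prove the lifting theorem for a large class of kernels, over every field and in every dimension. A \emph{variety} will mean an integral scheme of finite type over $k$. If $N'\subset N''$ are normal subgroups of $G$, we call $N''/N'$ \emph{complemented} if it has a complement in $G/N'$. Our main result is the following

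\begin{thm}\label{thm:main}
Let $k$ be any field of characteristic $p$ and $X$ a regular affine variety of positive dimension over $k$. Let $N$ be a quasi-$p$ normal subgroup of a finite group $G$, and assume one of the following.
\begin{enumerate}
\item[(a)] $N$ is solvable and its Sylow $\ell$-subgroups are abelian for all $\ell\ne p$.
\item[(b)] Every chief factor of $G$ inside $N$ is a $p$-group, or is abelian and complemented, or is a power of $A_n$ with $n\ge p>2$, $n\geq5$, $n\neq6$.
\end{enumerate}
Then every surjection $\pi_1(X)\to G/N$ lifts to a surjection $\pi_1(X)\to G$. In particular, (\ref{eq:principle}) holds whenever $N=p(G)$ satisfies (a) or (b).
\end{thm}

Condition (a) involves $N$ alone, and holds for instance for every metabelian $N$. Nothing is assumed about $G/N$, about the given cover, or about the size of $k$. For algebraically closed $k$ and $\dim X\ge2$, the theorem proves for these groups Abhyankar's conjecture \cite{Abh97} that (\ref{eq:principle}) holds for complements of normal crossing divisors in projective space. That conjecture is false for general groups, by Harbater, van der Put and Guralnick \cite{HvdP}.

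We deduce Theorem \ref{thm:main} from a version of Conjecture \ref{conj:aac} over an arbitrary constant field, which we apply to the function field of $X$.

\begin{thm}\label{thm:line}
Let $G,N$ be as in Theorem \ref{thm:main}, let $K$ be any field of characteristic $p$, and let $L/K$ be Galois with group $G/N$. Then there is a Galois extension of $K(t)$ with group $G$, unramified over $\A^1_K$, whose field of constants is $L$ and in which the fixed field of $N$ is $L(t)$.
\end{thm}

The main step, carried out in section \ref{sec:abelian}, is to extend a cover of $\A^1_K$ by an abelian group $V$ of order prime to $p$. Following Serre \cite{Ser90}, we pull the cover back by a polynomial in order to enlarge $H^1(\A^1_{\overline K},V)$. We need classes which are invariant under $\Gal(\overline K/K)$, and a dimension count does not provide them. We therefore consider all the covers $y^p-y=at$ together. Their cohomology groups form a local system on an open subset of the $a$-line, essentially a Fourier transform, and we choose closed points $a$ at which this local system is trivial. This gives classes defined over $K(a)$. The compositum of the covers attached to the conjugates of $a$ is again an affine line over $K$. On it the conjugate classes are independent, so their sum is nonzero and defined over $K$. Additive polynomials were used before by Setayesh and Tsimerman \cite{ST} to find class groups of large $\ell$-rank over a fixed finite field, through an explicit study of the curves $y^2=x^q-x$.

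In section \ref{sec:lines} we prove Theorems \ref{thm:main} and \ref{thm:line}, assuming this step and a construction for alternating groups which is given in section \ref{sec:alt}.

Some hypothesis on $N$ is necessary. Recall from \cite{BEF,EP} that $G$ is \emph{$\lgtq$-realizable} if it is the group of a geometric Galois extension of $\F_q(T)$ which is unramified outside $0,\infty$ and tame over one of these points. It is asked in \cite[Question 5.6]{BEF} and \cite[\S2]{EP} whether this holds whenever $G/p(G)$ is cyclic of order dividing $q-1$. In section \ref{sec:counter} we prove

\begin{thm}\label{thm:counter}
Let $\ell$ be an odd prime dividing $q-1$.
\begin{enumerate}
\item[(i)] There is a group $G$ for which (\ref{eq:principle}) fails on $\A^1_{\F_q}\setminus\{0\}$.
\item[(ii)] If $\ell^2\nmid q-1$, there is a group $G$ with $[G:p(G)]=\ell$ which is not $\lgtq$-realizable.
\end{enumerate}
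If $\ell\equiv1\pmod p$, these groups can be taken solvable.
\end{thm}

\begin{rem}
We do not prove Conjecture \ref{conj:aac} in general, and our method realizes no new simple groups. It also does not treat non-split extensions with kernel of order prime to $p$. By Theorem \ref{thm:counter}, these can be obstructed on curves other than the affine line.
\end{rem}

\subsection{Application to the minimal ramification problem}

Write $d(G)$ for the least number of generators of $G$.

\begin{conj}[{\cite[Conjecture 1.4]{BEF}}]\label{conj:minram}
For a nontrivial finite group $G$, the least number of ramified primes in a geometric $G$-extension of $\F_q(T)$ is $\max\left(1,d(G^{\ab}/p(G^{\ab}))\right)$.
\end{conj}

For results when $q$ is large and prime to $|G|$, see \cite{Shu,ES}. Since Theorem \ref{thm:main} applies to every affine open subset of $\mathbb P^1$, we obtain a result valid for all $q$.

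\begin{thm}\label{thm:minram}
Suppose that $N=p(G)$ satisfies (a) or (b).
\begin{enumerate}
\item[(i)] Let $\Sigma$ be a nonempty finite set of primes of $\F_q(T)$. If $G/p(G)$ has a geometric realization unramified outside $\Sigma$, then so does $G$. Hence Conjecture \ref{conj:minram} for $G$ follows from the conjecture for $G/p(G)$, and it holds if $G/p(G)$ is abelian.
\item[(ii)] In case (a), if $G/p(G)$ is cyclic of order dividing $q-1$, then $G$ is $\lgtq$-realizable.
\end{enumerate}
\end{thm}

\section{Lines of solutions and removing ramification}\label{sec:lines}

All homomorphisms are continuous. We suppress base points, and pass freely between homomorphisms $\pi_1(S)\to G$ and $G$-torsors over $S$. We write $\Gal_K$ for the absolute Galois group of $K$. For $\psi:\pi_1(S)\to G$ and $s\in S(K)$, we denote by $\psi(s):\Gal_K\to G$ the specialization at $s$. A \emph{solution} for $\varphi:\pi_1(S)\to G/N$ is a lift of $\varphi$ to $G$, not necessarily surjective, taken up to conjugation by $N$.

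\begin{definition}
A \emph{line of solutions} for $\varphi:\Gal_K\to G/N$ is a homomorphism $\psi:\pi_1(\A^1_K)\to G$ such that $\psi(\pi_1(\A^1_{\overline K}))=N$ and $\psi(0)$ is a solution for $\varphi$.
\end{definition}

Modulo $N$ such a $\psi$ factors through $\Gal_K$, so every $\psi(t_0)$ with $t_0\in K$ is a solution for $\varphi$.

\begin{definition}\label{def:types}
A normal subgroup $M$ of a finite group $G$ is of
\begin{itemize}
\item \emph{type I} if it is an elementary abelian $p$-group;
\item \emph{type II} if it is abelian of order prime to $p$ and has a complement in $G$;
\item \emph{type III} over $k$ if there are a $k$-linear representation $W$ of $G/M$, viewed as an affine space, and a geometrically connected $M$-torsor $Y\to W$, such that the action of $M$ on $Y$ extends to an action of $G$ over $k$ compatible with the action on $W$.
\end{itemize}
A normal subgroup $N$ is \emph{admissible} over $k$ if it is quasi-$p$ and there is a chain $N=N_0\supset\dots\supset N_r=1$ of normal subgroups of $G$ in which each $N_i/N_{i+1}$ is of one of these types in $G/N_{i+1}$.
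\end{definition}

We will prove Theorems \ref{thm:main}, \ref{thm:line} and \ref{thm:minram}(i) for all admissible $N$.

\begin{lem}\label{lem:groups}
Under (a) or (b), $N$ is admissible over every field of characteristic $p$. Under (a), only types I and II are needed.
\end{lem}

\begin{proof}
Under (b), take a chief series of $G$ through $N$. For $n\ge5$, $n\ne6$, we have $\mathrm{Aut}(A_n^r)=S_n\wr S_r$, so the nonabelian factors are of type III by Proposition \ref{prop:alt} below.

Condition (a) passes to quotients. It is therefore enough to find, when $N\neq1$, a nontrivial $M\subset N$ of type I or II in $G$. If $N$ has a nontrivial normal $p$-subgroup, take a minimal normal subgroup of $G$ inside the largest one.

Otherwise the Fitting subgroup $F$ of $N$ is abelian of order prime to $p$, and $F\ne N$ because $N$ is quasi-$p$. Let $R/F$ be a minimal normal subgroup of $G/F$ inside $N/F$. It is an $s$-group for some prime $s$. Write $R=F_0\rtimes Q$, where $F_0$ is the prime-to-$s$ part of $F$ and $Q$ is a Sylow $s$-subgroup of $R$. Put $M=[F_0,Q]=[F_0,R]$. This is normal in $G$. It is nontrivial, since otherwise $R$ would be nilpotent and hence contained in $F$. By coprime action, $F_0=M\times C_{F_0}(Q)$. The Frattini argument gives $G=F_0N_G(Q)=MN_G(Q)$, and $M\cap N_G(Q)=C_M(Q)=1$. So $M$ is of type II.
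\end{proof}

For types I and III there are families of solutions parametrized by vector bundles.

\begin{lem}\label{lem:bundle}
Let $M$ be of type I or III in $G$, let $S$ be a connected noetherian affine $k$-scheme, and let $\bar\psi:\pi_1(S)\to G/M$. There are a vector bundle $E\to S$ and a lift $\Psi:\pi_1(E)\to G$ of the pullback of $\bar\psi$, whose restriction to each geometric fiber of $E$ has image $M$. Moreover:
\begin{enumerate}
\item[(i)] For type I, if $K$ is a field and $s\in S(K)$, then every solution for $\bar\psi(s)$ equals $\Psi(e)$ for some $e\in E_s(K)$.
\item[(ii)] For type III, the construction commutes with base change on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal T\to S$ be the $G/M$-torsor given by $\bar\psi$.

For type III put $E=(\mathcal T\times_kW)/(G/M)$, which is a vector bundle by descent. The group $G$ acts freely on $\mathcal T\times_kY$ with quotient $E$, and $(\mathcal T\times_kY)/M=\mathcal T\times_SE$. This $G$-torsor defines $\Psi$. Over a geometric fiber it is induced from the connected $M$-torsor $Y\to W$.

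For type I put $W=M\otimes_{\F_p}\mathbb G_a$ and define $E$ by the same formula. The equivariant map $1\otimes(x\mapsto x^p-x)$ on $W$ gives an exact sequence of \'etale sheaves
$$0\to\mathcal M\to E\to E\to0,$$
where $\mathcal M$ is the twist of $M$ by $\mathcal T$. Since $S$ is affine, $H^2(S,\mathcal M)=0$. The group $H^2(\pi_1(S),M)$ injects into this group, so $\bar\psi$ has a solution $\psi_0$. Let $\Psi$ be the pullback of $\psi_0$ to $E$, multiplied by the cocycle of the $\mathcal M$-torsor $E\to E$. This torsor is connected over each geometric fiber. Finally, the solutions for $\bar\psi(s)$ form a torsor under $H^1(K,\mathcal M)$, and $E_s(K)\to H^1(K,\mathcal M)$ is surjective. This gives (i).
\end{proof}

Now let $N$ be admissible, and fix a chain together with the complements and torsors of Definition \ref{def:types}. Given $S$ as above and $\varphi:\pi_1(S)\to G/N$, we construct $\chi_i:\pi_1(S)\to G/N_i$ starting from $\chi_0=\varphi$:
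\begin{itemize}
\item at a step of type I, $\chi_{i+1}$ is any lift of $\chi_i$;
\item at a step of type II, $\chi_{i+1}$ is the lift with values in the chosen complement;
\item at a step of type III, $\chi_{i+1}$ is the restriction of $\Psi$ to the zero section.
\end{itemize}
We call $\chi=\chi_r$ a \emph{standard solution}. By Lemma \ref{lem:bundle}, standard solutions exist and remain standard after base change.

We use Hilbert's irreducibility theorem in the following form \cite[Proposition 13.4.1, Corollary 12.2.3 and Lemma 13.1.1]{FJ}.

\begin{lem}\label{lem:hilbert}
Let $R$ be a finitely generated domain of positive dimension over a field. Let $F$ be its fraction field and $F'/F$ a finite separable extension. For every $\Psi:\pi_1(\A^m_F)\to G$ there is $w\in R^m$ with $\Psi(w)(\Gal_{F'})=\Psi(\pi_1(\A^m_{F'}))$.
\end{lem}

\begin{prop}\label{prop:line}
Let $N$ be admissible over $k$, let $K\supset k$ be a field, and let $\chi$ be a standard solution for $\varphi:\Gal_K\to G/N$. Then there is a line of solutions $\psi$ with $\psi(0)=\chi$.
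\end{prop}

\begin{proof}
We use induction on the length of the chain, the case $N=1$ being trivial. Let $M=N_{r-1}$, and let $\bar\psi:\pi_1(\A^1_K)\to G/M$ be a line of solutions with $\bar\psi(0)=\chi\bmod M$.

Suppose that $M$ is of type II. Then $N=M\rtimes(N/M)$. The group of coinvariants $M_{N/M}$ is a quotient of $N$ of order prime to $p$, so it is trivial. Proposition \ref{prop:abelian} below now gives $\psi$.

Suppose that $M$ is of type I or III. Apply Lemma \ref{lem:bundle} with $S=\A^1_K$, and trivialize $E=\A^1\times\A^m$. By (i) or (ii) of that lemma there is $e_0\in K^m$ with $\Psi(0,e_0)=\chi$. Let $K'/K$ be a finite Galois extension over which $\chi$ is trivial. The image of $\pi_1(E_{K'(t)})$ under $\Psi$ contains $M$, and its reduction modulo $M$ is $\bar\psi(\pi_1(\A^1_{K'}))=N/M$. So this image is $N$.

Write the points of the generic fiber of $E$ as $e_0+tw$, and apply Lemma \ref{lem:hilbert} with $R=K[t]$. We get $w\in K[t]^m$ such that the pullback $\psi$ of $\Psi$ by the section $e_0+tw$ maps $\pi_1(\A^1_{K'})$ onto $N$. We have $\psi(0)=\chi$. The group $\pi_1(\A^1_{K'})$ is generated by $\pi_1(\A^1_{\overline K})$ and the copy of $\Gal_{K'}$ at $0$, and $\psi$ is trivial on the latter. Hence $\psi(\pi_1(\A^1_{\overline K}))=N$.
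\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Apply Lemma \ref{lem:groups} and Proposition \ref{prop:line} to the surjection $\Gal_K\to G/N$ given by $L$, and take the extension cut out by $\psi$.
\end{proof}

When $K$ is the function field of $X$, a line of solutions may have bad reduction along divisors of $X$ over which we have no control. We remove this ramification by contracting the line towards $0$, a device familiar from Quillen's patching argument \cite{Qui76}.

\begin{prop}\label{prop:specialize}
Let $R$ be the coordinate ring of a regular affine variety of positive dimension, $K$ its fraction field, and $K'/K$ a finite separable extension. Let $\psi$ be a line of solutions over $K$. There is $t_0\in R$ such that
\begin{enumerate}
\item[(i)] $\psi(t_0)(\Gal_{K'})\supset N$;
\item[(ii)] for each height one prime $\mathfrak p$ of $R$, either $\psi(t_0)$ is unramified at $\mathfrak p$, or $\psi(t_0)$ and $\psi(0)$ are conjugate over the completion $K_{\mathfrak p}$.
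\end{enumerate}
\end{prop}

\begin{proof}
The $G$-torsor $\mathcal T\to\A^1_K$ given by $\psi$ extends to a torsor over $\A^1_{R[1/f]}$ for some nonzero $f\in R$. So for every $t_0\in R$, the specialization $\psi(t_0)$ is unramified at the primes not containing $f$.

The scheme of isomorphisms between $\mathcal T$ and the constant torsor $\mathcal T_0\times\A^1$ is \'etale over $\A^1_K$ and has a $K$-point above $0$. By the implicit function theorem, it has a $K_{\mathfrak p}$-point above every $t_0$ which is $\mathfrak p$-adically close to $0$. Only finitely many height one primes contain $f$. Hence for large $n$, condition (ii) holds for all $t_0\in f^nR$. To obtain (i), apply Lemma \ref{lem:hilbert} to the pullback of $\psi$ by $w\mapsto f^nw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be the function field of $X$, and let $\chi:\pi_1(X)\to G$ be a standard solution for the given surjection. Proposition \ref{prop:line} gives a line of solutions over $K$ with $\psi(0)=\chi|_{\Gal_K}$. Choose $t_0$ as in Proposition \ref{prop:specialize}. Since $\chi$ is unramified on $X$, the solution $\psi(t_0)$ is unramified at every height one prime. By Zariski--Nagata purity it factors through $\pi_1(X)$. Its image contains $N$ and maps onto $G/N$, so it is surjective.
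\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minram}]
{\bf(i).} Run the last proof for $X=\mathbb P^1_{\F_q}\setminus\Sigma$, taking $K'=\F_{q^{|G|}}(T)$ in Proposition \ref{prop:specialize}. The given realization is geometric, so the solution remains surjective on $\Gal_{K'}$. The degree of its constant field extension divides $|G|$, and must therefore be $1$.

The number in Conjecture \ref{conj:minram} depends only on $G/p(G)$. It is a lower bound, because the inertia groups generate the group of a geometric extension of $\F_q(T)$ and have cyclic images in $G^\ab/p(G^\ab)$. Suppose that $G/p(G)$ is a product of cyclic groups of orders $n_1,\dots,n_d$. Choose distinct primes $P_i$ with $n_i(q-1)\mid q^{\deg P_i}-1$. The Carlitz cyclotomic field of conductor $P_i$ contains a cyclic extension of degree $n_i$ which is totally ramified at $P_i$ and unramified elsewhere. The compositum of these extensions is the required realization of $G/p(G)$.

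{\bf(ii).} Let $e=[G:p(G)]$, and let $\varphi$ be given by $\F_q(T^{1/e})/\F_q(T)$. Only types I and II occur, so by the Schur--Zassenhaus theorem there is a standard solution of the form $s\circ\varphi$, with $s$ a section of $G\to G/p(G)$. This solution is tame, and unramified outside $0,\infty$. Now apply Propositions \ref{prop:line} and \ref{prop:specialize} with $R=\F_q[T]$ and $K'$ as above.
\end{proof}

\section{Abelian kernels of order prime to $p$}\label{sec:abelian}

\begin{prop}\label{prop:abelian}
Let $K$ be a field of characteristic $p$. Let $\bar\psi:\pi_1(\A^1_K)\to\bar G$ be a homomorphism to a finite group, and put $\bar N=\bar\psi(\pi_1(\A^1_{\overline K}))$. Let $V$ be a finite $\bar G$-module of order prime to $p$ with $V_{\bar N}=0$. Then there is $\psi:\pi_1(\A^1_K)\to V\rtimes\bar G$ with
$$\psi(\pi_1(\A^1_{\overline K}))=V\rtimes\bar N,\qquad \psi(0)=(0,\bar\psi(0)).$$
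\end{prop}

\subsection{Setup}

Purely inseparable extensions do not change fundamental groups, so we assume that $K$ is perfect. Replace $\bar\psi$ by its pullback under $t\mapsto t^m$, with $p\nmid m$. This does not change $\bar\psi(0)$. It does not change $\bar N$ either, because $t\mapsto t^m$ is totally ramified at $0$, where $\bar\psi$ is unramified. It multiplies the upper ramification breaks at $\infty$ by $m$. Taking $m$ large, we may assume that
\begin{equation}\label{eq:breaks}
\text{all positive upper breaks of }\bar\psi\text{ at }\infty\text{ are greater than }1.
\end{equation}

Put $\Delta=\pi_1(\A^1_{\overline K})$ and $\Gamma=\Gal_K$. Embed the maximal extension of $\overline K(t)$ unramified over $\A^1$ in $\overline K((t))$, and let $\Gamma$ act on the coefficients. This gives the decomposition $\pi_1(\A^1_K)=\Delta\rtimes\Gamma$ attached to the point $0$. This group acts on $V$ through $\bar\psi$.

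For $a\in\overline K^\times$ let $Y_a$ be the cover $y^p-y=at$, and let $\Delta_a\subset\Delta$ be the corresponding subgroup of index $p$. The curve $Y_a$ is an affine line with coordinate $y$, and the cover has upper break $1$ at $\infty$. We have $\Delta_a=\Delta_b$ if and only if $a^{p-1}=b^{p-1}$, and $\gamma\Delta_a\gamma^{-1}=\Delta_{\gamma a}$ for $\gamma\in\Gamma$. So $\gamma$ carries a cocycle $c\in Z^1(\Delta_a,V)$ to the cocycle $\gamma c\in Z^1(\Delta_{\gamma a},V)$ defined by
$$(\gamma c)(\delta)=\gamma\cdot c(\gamma^{-1}\delta\gamma).$$

\begin{lem}\label{lem:rational}
Let $B\subset\overline K^\times$ be finite and $\Delta_B=\bigcap_{b\in B}\Delta_b$.
\begin{enumerate}
\item[(i)] $\bar\psi(\Delta_B)=\bar N$.
\item[(ii)] If $B$ is $\Gamma$-stable, then the pointed cover of $\A^1_K$ corresponding to $\Delta_B\rtimes\Gamma$ is isomorphic, as a pointed curve, to $(\A^1_K,0)$.
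\end{enumerate}
\end{lem}

\begin{proof}
The group $A=\Delta/\Delta_B$ is an elementary abelian $p$-group. Each of its nontrivial characters defines a cover $Y_b$ with $b\neq0$ in the $\F_p$-span of $B$, and so has break $1$. By (\ref{eq:breaks}), none of these characters factors through $\bar N$. This gives (i).

Each of these characters has conductor $2$ at $\infty$. Hence the cover is totally ramified there, and its genus $g$ satisfies $2g-2=-2|A|+2(|A|-1)=-2$. The marked point above $0$ is $K$-rational. The unique point above $\infty$ is also $K$-rational, since $K$ is perfect. This gives (ii).
\end{proof}

\subsection{New classes on the covers $Y_a$}

\begin{lem}\label{lem:new}
Let $S$ be a simple quotient of the $\bar N$-module $V$, and let $a\in\overline K^\times$. There is $c\in Z^1(\Delta_a,V)$ whose class in $H^1(\Delta_a,S)$ is not the restriction of a class in $H^1(\Delta,S)$.
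\end{lem}

\begin{proof}
An affine curve over $\overline K$ has cohomological dimension at most $1$, so $H^1(\Delta_a,V)\to H^1(\Delta_a,S)$ is surjective. It remains to show that $H^1(\Delta_a,S)$ is larger than $H^1(\Delta,S)$.

The module $S$ is a vector space over $\F_\ell$ for some $\ell\ne p$. It is nontrivial because $V_{\bar N}=0$. By Lemma \ref{lem:rational}(i), neither $\Delta$ nor $\Delta_a$ has nonzero invariants in $S$. The Grothendieck--Ogg--Shafarevich formula \cite[\S2.3]{Kat88}, applied to the affine lines $\A^1$ and $Y_a$, gives
$$\dim H^1(\Delta,S)=\Sw_\infty(S)-\dim S,\qquad \dim H^1(\Delta_a,S)=\Sw_\infty(S|_{Y_a})-\dim S.$$
Here the Swan conductor is the sum of the breaks, counted with multiplicity. By (\ref{eq:breaks}), each break of $S$ is $0$ or greater than $1$. Some break is positive, since $\A^1_{\overline K}$ has no nontrivial tame covers. On pulling back to $Y_a$, the breaks are transformed by the Herbrand function of this cover \cite[Chapter IV]{Ser79}. This fixes $0$ and sends $\lambda>1$ to $1+p(\lambda-1)>\lambda$. So the Swan conductor strictly increases.
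\end{proof}

\subsection{Choosing the parameters}

The next lemma is a special case of a theorem of Poonen \cite{Poo01}. We include a proof by Schur's classical argument.

\begin{lem}\label{lem:schur}
Let $h:Z\to\A^1_K$ be an \'etale morphism from a nonempty curve. There are infinitely many closed points $z\in Z$ with $K(z)=K(h(z))$.
\end{lem}

\begin{proof}
After shrinking $Z$, we may assume that it is given by $F(h,u)=0$, $D(h)\ne0$. Here $F\in K[h,u]$ is monic of positive degree in $u$, and $0\neq D\in K[h]$. Since $D$ may be replaced by any nonzero multiple, it is enough to find one point.

Choose $g_0\in K[h]$ with $f_0=F(h,g_0)\ne0$, and put $g=g_0+f_0Dh^n$. Then $F(h,g)=f_0(1+Dw)$ for some $w\in K[h]$, and $1+Dw$ is nonconstant for large $n$. If $\alpha$ is a root of $1+Dw$, then $z=(\alpha,g(\alpha))$ is as required.
\end{proof}

\begin{lem}\label{lem:split}
There are infinitely many $a\in\overline K^\times$ such that $K(a)=K(a^{p-1})$ and $\Gal_{K(a)}$ acts trivially on $Z^1(\Delta_a,V)$.
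\end{lem}

\begin{proof}
Let $\mathcal Y=\Gm\times\A^1$ over $K$, with coordinates $(a,y)$, and let $\rho:\mathcal Y\to\Gm$ be the projection. Let $\mathcal V$ be the pullback to $\mathcal Y$ of the locally constant sheaf $V$ under $t=(y^p-y)/a$. Let $\mathcal V_0\subset\mathcal V$ be the subsheaf of sections vanishing along $y=0$.

The sheaf $\mathcal V_0$ is constructible and is killed by an integer prime to $p$. By Deligne's generic base change theorem \cite[Th\'eor\`eme 1.9]{Del77}, there is a dense open $U\subset\Gm$ over which $R^1\rho_*\mathcal V_0$ is locally constant with finite stalks and commutes with base change. Its stalk at $a\in U(\overline K)$ is thus $H^1(Y_a,\mathcal V_0)$. This group classifies $\mathcal V$-torsors over $Y_a$ with a chosen point above $y=0$. It is therefore $Z^1(\Delta_a,V)$, with the action of $\Gal_{K(a)}$ defined above.

Let $Z\to U$ be a finite \'etale cover on which $R^1\rho_*\mathcal V_0$ becomes constant. If $z\in Z(\overline K)$ lies above $a$, then $\Gal_{K(z)}$ acts trivially on $Z^1(\Delta_a,V)$. Lemma \ref{lem:schur}, applied to the \'etale map $h=a^{p-1}$, gives infinitely many $z$ with $K(z)=K(a)=K(a^{p-1})$.
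\end{proof}

\subsection{Proof of Proposition \ref{prop:abelian}}

Let $V_1,\dots,V_r$ be the maximal $\bar N$-submodules of $V$, and put $S_i=V/V_i$. Choose $a_1,\dots,a_r$ as in Lemma \ref{lem:split}, such that the $a_i^{p-1}$ lie in distinct $\Gamma$-orbits. Let $B$ be the set of all conjugates of the $a_i$. Since $K(a_i)=K(a_i^{p-1})$, the map $b\mapsto b^{p-1}$ is injective on $B$. So the subgroups $\Delta_b$, $b\in B$, are distinct.

Let $c_{a_i}\in Z^1(\Delta_{a_i},V)$ be given by Lemma \ref{lem:new} for $S_i$. For $b=\gamma a_i$ put $c_b=\gamma c_{a_i}$. By the choice of $a_i$, this does not depend on $\gamma$. The sum
$$c=\sum_{b\in B}c_b|_{\Delta_B}\in Z^1(\Delta_B,V)$$
is $\Gamma$-invariant, that is, $c(\gamma\delta\gamma^{-1})=\gamma\cdot c(\delta)$. It follows that
$$\psi:\Delta_B\rtimes\Gamma\to V\rtimes\bar G,\qquad \psi(\delta\gamma)=\left(c(\delta),\bar\psi(\delta\gamma)\right)$$
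is a homomorphism. By Lemma \ref{lem:rational}(ii) we may regard it as a homomorphism on $\pi_1(\A^1_K)$, and then $\psi(0)=(0,\bar\psi(0))$. By Lemma \ref{lem:rational}(i), the group $\psi(\Delta_B)$ maps onto $\bar N$. It remains to show that it contains $V$.

Suppose not. Then the $\bar N$-submodule $\psi(\Delta_B)\cap V$ lies in some $V_i$. The reduction of $c$ modulo $V_i$ vanishes on $\Delta_B\cap\ker\bar\psi$. It therefore factors through $\bar N$, and extends to a cocycle on $\Delta$. Write $[c]$ and $[c_b]$ for the classes in $H^1(\Delta_B,S_i)$. We have shown that $[c]$ is invariant under $A=\Delta/\Delta_B$.

The order of $A$ is invertible on $H^1(\Delta_B,S_i)$. Let $e$ be the operator of averaging over $A$, and let $e_b$ be that of averaging over $A_b=\Delta_b/\Delta_B$. We have $e_b[c_b]=[c_b]$. For $b\ne a_i$, the subgroups $A_b$ and $A_{a_i}$ are distinct of index $p$, so they generate $A$. Hence $e_{a_i}e_b=e$ and $(e_{a_i}-e)[c_b]=0$. We obtain
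$$0=(e_{a_i}-e)[c]=[c_{a_i}]-e[c_{a_i}].$$
Thus $[c_{a_i}]$ is $A$-invariant. Since $|A|$ is prime to $|S_i|$, restriction to $\Delta_B$ is injective on $H^1(\Delta_{a_i},S_i)$ and identifies $H^1(\Delta,S_i)$ with $H^1(\Delta_B,S_i)^A$. So the class of $c_{a_i}$ in $H^1(\Delta_{a_i},S_i)$ is restricted from $\Delta$, contrary to its choice. \qed

\section{Alternating kernels}\label{sec:alt}

\begin{prop}\label{prop:alt}
Let $p>2$ and $n\ge\max(p,5)$. Let $M\cong A_n^r$ be a normal subgroup of $G$ on which $G$ acts through $S_n\wr S_r$. Then $M$ is of type III over $\F_p$.
\end{prop}

The proof uses explicit equations in the manner of Abhyankar.

\begin{lem}\label{lem:sn}
For $p,n$ as above, there are $s\geq1$ and a geometrically connected $S_n$-torsor over $\A^{s-1}\times\Gm$, defined over $\F_p$, whose inertia group along $\A^{s-1}\times\{0\}$ is generated by a transposition.
\end{lem}

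\begin{proof}
We use Jordan's theorem that a primitive subgroup of $S_n$ containing a transposition is $S_n$.

Suppose first that $n\neq p+1$. Write $n=ps+j$ with $s\ge1$ and $j\in\{0,2,3,\dots,p-1,p+1\}$. Define $g\in\F_p(x)$ and $c\in\F_p$ by the following table.
$$\renewcommand{\arraystretch}{2.1}
\begin{array}{|c|c|c|c|}\hline
j&g&g'&c\\ \hline
0&x^2&2x&0\\ \hline
2\le j\le p-1&\dfrac{x^{1-j}}{1-j}+\dfrac{x^{-j}}{j}&\dfrac{x-1}{x^{j+1}}&1\\ \hline
p+1&\dfrac{3x+1}{x^2(x-1)^{p-1}}&\dfrac{2(x+1)}{x^3(x-1)^p}&-1\\ \hline
\end{array}$$
The finite poles of $g$ have orders less than $p$, with sum $j$. The only finite zero of $g'$ is a simple zero at $c$. For $h=(h_1,\dots,h_{s-1})$ put
$$f_h(x)=(x-c)^{ps}+\sum_{i=1}^{s-1}h_i(x-c)^{pi}+g(x)-g(c).$$
Clearing the denominator of $f_h(x)-T$ gives a monic polynomial of degree $n$ in $x$, whose values at the finite poles of $g$ are nonzero constants. So $f_h(x)=T$ is a finite, geometrically irreducible cover of degree $n$ of the $(h,T)$-space. Since $f_h'=g'$, it is \'etale over $T\ne0$, and its inertia along $T=0$ is generated by a transposition. It remains to check that the geometric Galois group is primitive.

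If $s\ge2$, then for $x\ne y$ the equation $f_h(x)=f_h(y)$ determines $h_1$ from $x$, $y$ and the other $h_i$. So the variety of ordered pairs of distinct roots is geometrically irreducible, and the group is $2$-transitive.

If $s=1$, then $f_h$ has one pole of order $p$, and its other poles have smaller orders. So the inertia group over $T=\infty$ contains a $p$-cycle. In a nontrivial block system the support of this cycle lies in one block. Thus $n$ would have a divisor $b$ with $p\le b\le n/2$. This is impossible, since $n<2p$ or $n=2p+1$.

For $n=p+1$ we have $p\geq5$, and we use the rational function from \cite[\S3]{EP}:
$$f=\frac{x^p(x-1)}{(x-4)^{p-2}(x-4/3)^2},\qquad\frac{f'}f=\frac{x^2}{(x-1)(x-4)(x-4/3)}.$$
It is branched only over $0$ and $\infty$, with ramification indices $(p,1)$ and $(p-2,2,1)$ respectively. Its geometric Galois group is transitive and contains a $p$-cycle and a transposition, so it is $S_{p+1}$. As $p-2$ is odd, the inertia of the cover $f(x)=T^{-(p-2)}$ over $T=0$ is generated by a transposition. The geometric Galois group of this cover is normal in $S_{p+1}$, because the base change is geometrically cyclic. It is therefore $S_{p+1}$.
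\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alt}]
Let $Y_1$ be the normalization of the $(h,T)$-space in the torsor of Lemma \ref{lem:sn}. The double cover $W_1=Y_1/A_n$ is branched exactly along $T=0$, so it is given by $u^2=\kappa T$ with $\kappa\in\F_p^\times$. Thus $W_1$ is an affine space with coordinates $(h,u)$, on which the odd permutations act by $(h,u)\mapsto(h,-u)$. The inertia groups along $T=0$ meet $A_n$ trivially, so $Y_1\to W_1$ is \'etale by purity. Now take $Y=Y_1^r$ and $W=W_1^r$, with $G$ acting through $S_n\wr S_r$.
\end{proof}

\begin{rem}
Proposition \ref{prop:alt} allows $n=6$, and $A_3$, $A_4$ satisfy (a) for $p=3$. So $p(G)$ is admissible for every product $G$ of groups $S_n$ and $A_n$ with $n\ge p>2$. The results of section \ref{sec:lines} therefore contain Theorems 1 and 2 of \cite{EP}.
\end{rem}

\section{A local obstruction: proof of Theorem \ref{thm:counter}}\label{sec:counter}

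The use of decomposition groups at the boundary to obstruct (\ref{eq:principle}) goes back to \cite{HvdP}. In our examples it shows that no wild ramification can occur.

Let $\zeta\in\F_q$ be a primitive $\ell$-th root of unity. Let $D\cong C_\ell^{\ell-1}$ be the group of diagonal matrices in $\mathrm{SL}_\ell(\F_q)$ whose diagonal entries lie in $\langle\zeta\rangle$. It contains the scalar matrix $\zeta$. Fix a quasi-$p$ group $N$ with
$$D\subset N\subset\mathrm{GL}_\ell(\F_q).$$
We can always take $N=\mathrm{SL}_\ell(\F_q)$. If $p\mid\ell-1$, we can take the solvable group $N=D\rtimes(C_\ell\rtimes C_p)$, where $C_\ell\rtimes C_p\subset\mathrm{AGL}_1(\F_\ell)$ permutes the coordinates. This group is quasi-$p$: the subgroup $C_\ell\rtimes C_p$ is quasi-$p$, and $C_p$ acts nontrivially on $D/[D,C_\ell]\cong C_\ell$.

For (i), let $E$ be the nonabelian group of order $\ell^3$ and exponent $\ell$. For (ii), let $E=C_{\ell^2}$. In both cases let $z$ generate the central subgroup of $E$ of order $\ell$, and form the central product
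$$G=(N\times E)/\langle(\zeta,z^{-1})\rangle.$$
Then $p(G)=N$, and $G/N=E/\langle z\rangle$ is $C_\ell^2$ in case (i) and $C_\ell$ in case (ii).

Let $X=\A^1_{\F_q}\setminus\{0\}$. By Kummer theory, the maximal elementary abelian $\ell$-extension of $\F_q(T)$ unramified over $X$ is $\F_{q^\ell}(T^{1/\ell})$. In particular $C_\ell^2$ is a quotient of $\pi_1(X)$. Suppose that $\psi:\pi_1(X)\to G$ is surjective, and in case (ii) that it is also geometric. We will derive a contradiction.

Fix $v\in\{0,\infty\}$, and let $P\subset N$ be the image of the wild inertia group at $v$. Let $\sigma,\tau\in G$ be the images of a Frobenius element and of a lift of a generator of tame inertia. They normalize $P$, and $\sigma\tau\sigma^{-1}\tau^{-q}\in P$. Write $\sigma=sx$ and $\tau=uy$, with $s,u\in N$ and $x,y\in E$. We claim that
$$\xi=xyx^{-1}y^{-q}$$
generates $\langle z\rangle$.

In case (i), the $G/N$-extension is $\F_{q^\ell}(T^{1/\ell})$, which has full decomposition group at $v$. So $x,y$ generate $E$, and $\xi=[x,y]\ne1$. In case (ii), the $G/N$-extension is geometric and hence ramified at $v$. So $y$ generates $E$, and $\xi=y^{1-q}$ has order $\ell$. This proves the claim. Regarding $\xi$ as a scalar matrix of order $\ell$, we get
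\begin{equation}\label{eq:relation}
sus^{-1}u^{-q}\,\xi\in P.
\end{equation}

Suppose that $P\ne1$. Its fixed space $W\subset\F_q^\ell$ has dimension $d$ with $0<d<\ell$. Since $E$ centralizes $N$, the elements $s,u$ normalize $P$ and so preserve $W$. Taking determinants on $W$ in (\ref{eq:relation}) gives $\det(u|_W)^{1-q}\xi^d=1$. But $\det(u|_W)\in\F_q^\times$, so $\xi^d=1$, which is impossible.

Thus $\psi$ is tame at both $0$ and $\infty$. The geometric tame fundamental group of $X$ is procyclic, so $G$ is metacyclic and $[G,G]$ is cyclic. On the other hand $N/[N,N]$ is a $p$-group, so $[G,G]$ contains the noncyclic group $D$. This contradiction proves the theorem. \qed

\begin{rem}
For $q=4$ and $\ell=3$ the two solvable groups have orders $486$ and $162$. In odd characteristic one can take $q=27$ and $\ell=13$. By Dirichlet's theorem, solvable examples for (i) exist in every characteristic. So the condition on Sylow subgroups in Theorem \ref{thm:main}(a) cannot be dropped for any $p$.
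\end{rem}

\begin{thebibliography}{HOPS18}

\bibitem[Abh57]{Abh57} S. S. Abhyankar, \emph{Coverings of algebraic curves}, Amer. J. Math. 79 (1957), 825--856.

\bibitem[Abh97]{Abh97} S. S. Abhyankar, \emph{Local fundamental groups of algebraic varieties}, Proc. Amer. Math. Soc. 125 (1997), 1635--1641.

\bibitem[Abh01]{Abh01} S. S. Abhyankar, \emph{Resolution of singularities and modular Galois theory}, Bull. Amer. Math. Soc. 38 (2001), 131--169.

\bibitem[BEF23]{BEF} L. Bary-Soroker, A. Entin and A. Fehm, \emph{The minimal ramification problem for rational function fields over finite fields}, Int. Math. Res. Not. (2023), no. 21, 18199--18253; arXiv:2106.09126. Numbering as quoted in \cite{EP}.

\bibitem[Del77]{Del77} P. Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[EP22]{EP} A. Entin and N. Pirani, \emph{Abhyankar's Affine Arithmetic Conjecture for the symmetric and alternating groups}, arXiv:2205.03879.

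\bibitem[ES26]{ES} J. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem[FJ08]{FJ} M. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Har94]{Har94} D. Harbater, \emph{Abhyankar's conjecture on Galois groups over curves}, Invent. Math. 117 (1994), 1--25.

\bibitem[Har00]{Har00} D. Harbater, \emph{Embedding problems with local conditions}, Israel J. Math. 118 (2000), 317--355.

\bibitem[Har03]{Har03} D. Harbater, \emph{Abhyankar's conjecture and embedding problems}, J. Reine Angew. Math. 559 (2003), 1--24.

\bibitem[HOPS18]{HOPS} D. Harbater, A. Obus, R. Pries and K. Stevenson, \emph{Abhyankar's conjectures in Galois theory: current status and future directions}, Bull. Amer. Math. Soc. 55 (2018), 239--287.

\bibitem[HvdP02]{HvdP} D. Harbater and M. van der Put, \emph{Valued fields and covers in characteristic $p$}, with an appendix by R. Guralnick, Fields Inst. Commun. 32 (2002), 175--204.

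\bibitem[Kat88]{Kat88} N. M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Stud. 116, Princeton, 1988.

\bibitem[Poo01]{Poo01} B. Poonen, \emph{Points having the same residue field as their image under a morphism}, J. Algebra 243 (2001), 224--227.

\bibitem[Pop95]{Pop95} F. Pop, \emph{\'Etale Galois covers of affine smooth curves}, Invent. Math. 120 (1995), 555--578.

\bibitem[Qui76]{Qui76} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.

\bibitem[Ray94]{Ray94} M. Raynaud, \emph{Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar}, Invent. Math. 116 (1994), 425--462.

\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem[Ser90]{Ser90} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I 311 (1990), 341--346.

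\bibitem[Shu22]{Shu} M. Shusterman, \emph{The tamely ramified geometric quantitative minimal ramification problem}, arXiv:2211.16983.

\bibitem[ST20]{ST} I. Setayesh and J. Tsimerman, \emph{High $\ell$-torsion rank for class groups over function fields}, arXiv:2006.07987.

\end{thebibliography}

\end{document}
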